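\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{The number of real algebraic knots and links of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the isotopy classes of links in real projective three-space that are real loci of smooth irreducible algebraic curves of degree at most $d$. We prove that the logarithm of this number lies between constant multiples of $d^{3/2}$ and $d^{3/2}\log d$, and that the same holds for knots. The growth exponent is therefore $3/2$, while counting diagrams only gives the upper bound $2$. The proof redraws every such link on a smooth surface of degree $O(\sqrt d)$ with $O(d^{3/2})$ segments attached.
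\end{abstract}

\maketitle

\section*{Introduction}

The first part of Hilbert's sixteenth problem asks for the isotopy classes of smooth real plane curves of a given degree. Complete lists exist only in low degree, but the size of the answer is understood. Orevkov and Kharlamov proved that the logarithm of the number of classes in degree $d$ has order $d^2$ (see \cite{OK03, KO04}). This paper deals with the corresponding enumeration for curves in space.

Following \cite{MO16}, a \emph{real algebraic link} of degree $d$ is the non-empty real locus $C(\R) \subset \P^3(\R)$ of a smooth irreducible curve $C \subset \P^3(\C)$ of degree $d$ that is defined over $\R$. It is a \emph{real algebraic knot} if it is connected. Viro introduced a self-linking invariant for these objects in \cite{Vir01}, and classifications in degrees up to six were obtained by Bj\"orklund \cite{Bjo11} and by Mikhalkin and Orevkov \cite{MO16}.

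Let $L(d)$ be the number of isotopy classes of real algebraic links of degree at most $d$, and let $K(d)$ be the number of knots among them. A general plane projection has at most $(d-1)(d-2)/2$ crossings. The number of diagrams is exponential in the number of crossings (see \cite{Wel92}), and together with Harnack's bound this gives $\log L(d) = O(d^2)$. We are not aware of a better upper bound in the literature. In the other direction, rational curves produce at least exponentially many knots, for instance through the parametrizations in \cite{KP11}. Our main result determines the exponent.

\begin{thmA}
There are constants $c_1, c_2 > 0$ such that for all sufficiently large $d$
\[
c_1 d^{3/2} \leq \log K(d) \leq \log L(d) \leq c_2 d^{3/2} \log d.
\]
In particular, both $K(d)$ and $L(d)$ are of the form $\exp(d^{3/2 + o(1)})$.
\end{thmA}

We do not know whether the factor $\log d$ can be removed. The main content of the theorem is the upper bound. It cannot be obtained by simply counting parameters, since curves of degree $d$ can depend on the order of $d^2$ parameters. What controls the topology instead is the least degree of a surface through the curve. This degree never exceeds $\sqrt{6d}$, so the upper bound is a special case of the next statement.

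\begin{thmB}
There is a constant $c > 0$ such that for all $d \geq 2$ and $\sigma \geq 1$ the following holds. The real algebraic links of degree at most $d$ whose complex curve lies on a surface of degree at most $\sigma$ form at most $\exp(c\, d \sigma \log d)$ isotopy classes.
\end{thmB}

No assumption is made on the singularities of the surface. As a consequence, curves of genus much larger than $d^{3/2}$ contribute comparatively few links (see Corollary \ref{cor:genus}). The lower bound in Theorem A is already reached by complete intersections.

\begin{thmC}
There is an integer $N_0 > 0$ such that for every integer $\lambda \geq 2$ at least $2^{\lambda^3 - 5}$ pairwise non-isotopic knots in $\P^3(\R)$ are real loci of smooth complete intersections of two real surfaces of degree $N_0\lambda$.
\end{thmC}

\subsection*{Ingredients}

A surface of minimal degree $\sigma$ through $C$ may be very singular, and smoothing it loses the curve. However, $C$ meets a general polar of this surface in fewer than $d\sigma$ points. Near each real one we replace $C(\R)$ by a path of three segments. The rest of $C(\R)$ survives on every small perturbation of the surface. The segments may pierce the perturbed surface, but B\'ezout's theorem bounds the total number of these punctures by $6d\sigma$.

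The perturbed surface, the segments, and some auxiliary planes form what we call a frame. A frame depends on $O(d\sigma)$ real parameters, and its topology is constant in each chamber of the complement of a discriminant of polynomial degree. We bound the number of chambers with the Milnor--Thom inequality. This way of counting is standard, see \cite{GP86} for point configurations, \cite{OK03} for plane curves, and \cite{KR26} for polygonal knots. The auxiliary planes and a polar curve cut the surface into discs. This allows us to count the ways of drawing the link on a fixed frame by the classical method of normal coordinates.

For Theorem C we fold long two-bridge knots into a cube and approximate their equations by polynomials. The use of a Jackson type theorem to bound the degree of an algebraic model follows the work of Lerario and Stecconi on hypersurfaces \cite{LS20}.

\subsection*{Organization}

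Section \ref{sec:prelim} collects the results we need on real algebraic sets. Section \ref{sec:multicurves} counts systems of arcs and circles on a closed surface. In Section \ref{sec:frames}, we introduce frames and study their chambers. In Section \ref{sec:upper}, we draw real algebraic links on frames and prove Theorem B. Section \ref{sec:lower} contains the proofs of Theorem C and Theorem A.

\subsection*{Notation}

Isotopies are ambient isotopies through homeomorphisms. For smooth links in a three-manifold this is the same relation as smooth isotopy. All constants implied by $O(\cdot)$ are absolute.
\begin{center}
\begin{tabular}{ r l }
$X(\R)$ & real locus of a complex variety $X$ defined over $\R$ \\
$b_1(F)$ & first Betti number of $F$ with coefficients in $\Z/2$ \\
$(x_0:x_1:x_2:x_3)$ & homogeneous coordinates on $\P^3$, with $\partial_3 = \partial/\partial x_3$ \\
$o$, $\Lambda$ & the point $(0:0:0:1)$ and the line $\{x_0 = x_1 = 0\}$ through it \\
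$x$ & the projection $(x_0:x_1) \colon \P^3 \setminus \Lambda \to \P^1$ \\
$\nu(T)$ & the smaller singular value of a linear map $T \colon \R^3 \to \R^2$
\end{tabular}
\end{center}

\section{Preliminaries on Real Algebraic Sets}
\label{sec:prelim}

We begin with two classical topological bounds. The first one follows from \cite[Theorem 2]{Mil64}, applied to the hypersurface $\{t\Delta = 1\} \subset \R^{N+1}$.

\begin{thm}[Milnor--Thom]
\label{thm:milnor}
Let $\Delta$ be a real polynomial of degree at most $D \geq 1$ in $N$ variables. Then $\{\Delta \neq 0\} \subset \R^N$ has at most $(D+1)(2D+1)^N$ connected components.
\end{thm}

\begin{thm}[Smith--Thom, see \cite{DK00}]
\label{thm:smith}
For a projective variety $X$ defined over $\R$, the sum of the $\Z/2$-Betti numbers of $X(\R)$ is at most that of $X$.
\end{thm}

For a smooth surface $S \subset \P^3$ of degree $s \geq 2$ this gives $b_1(S(\R)) \leq s^3 - 4s^2 + 6s \leq s^3$. For a curve of genus $g$ it is Harnack's bound of $g+1$ components. In particular, a real algebraic link of degree $d$ has at most $d^2$ components.

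The next lemma will be used to bound the degrees of discriminants.

\begin{lem}
\label{lem:elimination}
Consider finitely many forms of positive degree at most $\delta$ in at most four variables, whose coefficients are real polynomials of degree at most $e$ in a parameter $t \in \R^N$. There is a real polynomial of degree at most $2e(4\delta+1)^3$ that vanishes at $t \in \R^N$ if and only if the forms have a common non-zero complex root.
\end{lem}

\begin{proof}
Suppose there is no common root, and let $r \leq 4$ be the number of variables. Then $r$ general elements of degree $\delta$ in the ideal form a regular sequence, so the ideal contains all forms of degree $4\delta$. The converse is clear. Thus, the absence of a common root is equivalent to the surjectivity of a real matrix $T(t)$ with at most $(4\delta+1)^3$ rows and entries of degree at most $e$. The polynomial $\det(T T^{\top})$ has the required property.
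\end{proof}

\begin{lem}
\label{lem:surface}
A smooth irreducible curve $C \subset \P^3$ of degree $d$ lies on a surface of degree at most $\sqrt{6d}$.
\end{lem}

\begin{proof}
For $k = \lfloor \sqrt{6d} \rfloor$ we have $k^2 + 6k + 11 > 6d$. Hence, $\binom{k+3}{3} > kd + 1 \geq h^0(\mathcal{O}_C(k))$.
\end{proof}

Finally, we need a form of Jackson's theorem that includes first derivatives. It is a special case of \cite[Theorem 1]{BBL02}.

\begin{thm}[Bagby--Bos--Levenberg]
\label{thm:jackson}
Let $W \subset \R^r$ be a closed ball. There is a constant $c_W$ such that for every $C^2$ function $G$ on $\R^r$ with support in $W$ and every $n \geq 1$, some polynomial $p$ of degree at most $n$ satisfies
\[
\sup_W |D^{\alpha}(G - p)| \leq c_W\, n^{|\alpha| - 2} \max_{|\beta| = 2} \sup_W |D^{\beta} G| \qquad \text{for } |\alpha| \leq 1.
\]
\end{thm}

\section{Multicurves on a Closed Surface}
\label{sec:multicurves}

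Let $F$ be a closed surface, possibly disconnected or non-orientable. Let $\Gamma \subset F$ be a finite graph. The components of $F \setminus \Gamma$ are called \emph{faces}, and in this section we assume that they are open discs. Let $Q \subset F \setminus \Gamma$ be a finite set with at most one point in each face.

\begin{defn}
A \emph{multicurve} is a compact one-dimensional submanifold $M \subset F$ with $M \cap Q = \partial M$. It has \emph{complexity at most $\ell$} if it has at most $\ell$ components and meets $\Gamma$ in at most $\ell$ points, at each of which $\Gamma$ is locally an arc crossed by $M$. We say that $M$ is obtained from a multicurve $M'$ by \emph{adding trivial circles} if $M$ is the disjoint union of $M'$ and circles that bound discs in $F \setminus (M' \cup Q)$.
\end{defn}

The following estimate does not depend on the size of $\Gamma$. This is essential, because our graphs can have far more than $d^{3/2}$ edges.

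\begin{prop}
\label{prop:multicurves}
Let $k = b_1(F) + |Q|$. There is a list of at most $(k + \ell + 2)^{O(k)}$ multicurves such that every multicurve of complexity at most $\ell$ is obtained from a member of the list by adding trivial circles, up to an isotopy of $F$ fixing $Q$.
\end{prop}

\begin{proof}
We first replace $\Gamma$ by a graph with few edges that does not depend on the multicurve. Join each $q \in Q$ to a vertex of its face by a fixed arc inside that face. This gives a graph $\Gamma' \supset \Gamma \cup Q$ whose faces are still discs.

Let $M$ have complexity at most $\ell$. We may assume that it avoids the vertices of $\Gamma$. It meets the face of $q$ in at most $2\ell$ arcs and circles. Each of these separates the face, except for an arc ending at $q$. Hence, some arc from $q$ to the chosen vertex crosses each of them at most once. By the Schoenflies theorem and the Alexander trick, an isotopy supported in the face and fixing $q$ moves this arc to the fixed one. After these isotopies $M$ crosses $\Gamma'$ at most $\ell + 2\ell k$ times.

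Mark the points of $Q$ and one further vertex on each component of $F$. On each component, delete the edges of $\Gamma'$ that are dual to a spanning tree of the dual graph. Then repeatedly remove unmarked vertices of valence one together with their edges, and suppress the unmarked vertices of valence two. The resulting graph $\Gamma_0$ has exactly one face on each component $F'$ of $F$, and this face is a disc. Suppose it has $V'$ vertices and $E'$ edges on $F'$. Then
\[
E' = V' + b_1(F') - 1, \qquad 3(V' - |Q \cap F'| - 1) \leq 2E'.
\]
Thus, $E' \leq 3(b_1(F') + |Q \cap F'|)$, and $\Gamma_0$ has $E \leq 3k$ edges in total.

Cutting $F$ along $\Gamma_0$ gives polygons with $2E$ open sides and $2E$ corners altogether. We call these $4E$ objects \emph{ports}. Choose $M$ in its isotopy class relative to $Q$ with the least number of crossings with $\Gamma_0$. Inside the polygons it consists of circles and of at most $h = \ell + 2\ell k + k$ arcs joining ports. The circles bound discs that miss $\Gamma_0$ and all the arcs. Removing them leaves a multicurve $M'$ from which $M$ is obtained by adding trivial circles.

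No arc has both ends on the same open side. Otherwise, an innermost such arc could be pushed across that side, along with any circles it encloses, and this would reduce the number of crossings. No arc has both ends at the same corner, since $M \cap Q = \partial M$. Therefore, each arc determines an unordered pair of distinct ports. The arcs are disjoint, so the pairs that occur are the edges of an outerplanar graph on the ports of each polygon. In particular, at most $8E$ pairs occur.

The number of arcs for each pair determines $M'$ up to isotopy fixing $Q$. Indeed, it determines the number of crossings on each edge, and these can be slid to standard positions. Disjointness then determines which endpoints are joined. Finally, two systems of disjoint arcs in a disc that join the same pairs of boundary points are isotopic relative to the boundary. We conclude that there are at most $(1 + 16E^2h)^{8E}$ possibilities for $M'$.
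\end{proof}

\section{Frames and Their Chambers}
\label{sec:frames}

In this section we define the objects on which links will be drawn. We show that they have few topological types and that they fit the setting of Section \ref{sec:multicurves}.

\begin{defn}
Let $s \geq 5$, $m \geq 2$, and $n \geq 0$. A \emph{frame} of type $(s,m,n)$ consists of a real form $f$ of degree $s$ on $\P^3$, real linear forms $h_1, \ldots, h_m$ in $x_0, x_1$, and quadruples $(a_{i0}, a_{i1}, a_{i2}, a_{i3})$ of vectors in $\R^4$ for $1 \leq i \leq n$. We write
\[
S = \{f = 0\}, \qquad P = \{f = \partial_3 f = 0\}, \qquad H_j = \{h_j = 0\}.
\]
The three \emph{lines} of a quadruple are those spanned by consecutive vectors. The frame is \emph{generic} if the following conditions hold over $\C$.
\begin{enumerate}
\item The differentials of $f$ and $\partial_3 f$ are independent along $P$, and $P \cap \Lambda = \emptyset$.
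\item The $H_j$ are distinct planes, and each of them is transversal to $P$.
\item Each quadruple is linearly independent, and none of its points lies on $S$. Lines of different quadruples are disjoint. Every line is transversal to $S$ and misses $P$ and all the curves $S \cap H_j$.
\end{enumerate}
\end{defn}

The curve $P$ consists of the points where $S$ is singular or has a tangent plane through $o$. Hence, condition (1) implies that $S$ is smooth and transversal to $\Lambda$. Moreover, a critical point of $x$ on $S \setminus \Lambda$ lies on $P$ and is a critical point of $x|_P$. In particular, the planes $H_j$ of a generic frame are transversal to $S$.

For a generic frame, let $B_i \subset \P^3(\R)$ be the image of the broken line with vertices $a_{i0}, \ldots, a_{i3}$. We put
\[
F = S(\R), \qquad \Gamma = P(\R) \cup \bigcup_j (F \cap H_j), \qquad B = \bigcup_i B_i, \qquad Q = F \cap B.
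\]
The $B_i$ are disjoint embedded arcs, $\Gamma$ is a finite graph in $F$, and $Q$ is a finite subset of $F \setminus \Gamma$. Frames of a given type are parametrized by $\R^N$ with $N = \binom{s+3}{3} + 2m + 16n$. A \emph{chamber} is a connected component of the set of generic frames.

\begin{prop}
\label{prop:chambers}
There are at most $(s + m + n)^{O(N)}$ chambers. Two frames in the same chamber have isotopic triples $(F, \Gamma, B)$.
\end{prop}

\begin{proof}
Genericity is a list of $O((m+n)^2)$ conditions. Some of them say that a determinant of size at most four, or a value $f(a_{ij})$, is non-zero. Each of the others says that certain forms have no common root. For conditions (1) and (2) these forms are taken from $f$, $\partial_3 f$, $x_0$, $x_1$, $h_j$, and Jacobian minors. For condition (3) they are restrictions of $f$, $\partial_3 f$, $h_j$ to a parametrized line, or the two partial derivatives of the restriction of $f$. In all cases Lemma \ref{lem:elimination} applies with $\delta = 2s$ and $e = s+1$. Taking the product, we see that the generic frames form a set $\{\Delta \neq 0\}$ with $\deg \Delta = O(s^4(m+n)^2)$. The first claim follows from Theorem \ref{thm:milnor}.

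Now take a smooth path of generic frames. The sets $F$, $\Gamma$, and $B$ sweep out a stratification of $\P^3(\R) \times [0,1]$. Away from the points of $F \cap \Lambda$, the genericity conditions make this family locally trivial in the smooth sense. At a point of $F \cap \Lambda$ we have a smooth surface containing $m$ smooth branches with distinct tangents, all varying smoothly. Hence, the stratification satisfies the Whitney conditions, and every stratum maps submersively to $[0,1]$. Thom's first isotopy lemma \cite{Mat12} provides the isotopy.
\end{proof}

\begin{defn}
The planes $H_j$ of a generic frame divide $\P^1(\R)$ into $m$ open intervals. The frame is \emph{fine} if over each interval there lies at most one critical point of $x|_{P(\R)}$ and at most one point of $Q$.
\end{defn}

\begin{prop}
\label{prop:discs}
For a fine frame, each face of $\Gamma \subset F$ is an open disc containing at most one point of $Q$.
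\end{prop}

\begin{proof}
Let $\tilde F$ be the real blow up of $F$ at the points of $F \cap \Lambda$. Then $x$ extends to a smooth map $\tilde F \to \P^1(\R)$ that sends each exceptional circle diffeomorphically onto $\P^1(\R)$. Let $D \subset \tilde F$ be the disjoint union of $P(\R)$ and the exceptional circles. By Ehresmann's theorem the pair $(\tilde F, D)$ is a trivial fibration over any interval that contains no critical value of $x|_{P(\R)}$.

Let $Z$ be a fiber of $x$ in $\tilde F$, and let $H$ be the corresponding real plane. The forms $x_2$ and $x_3$ induce affine coordinates $y$ and $z$ on $H \setminus \Lambda$. The set $Z \setminus D$ is given by $f = 0$ and $\partial f/\partial z \neq 0$. Therefore,
\begin{equation}
\label{eq:monotone}
\text{each component of $Z \setminus D$ is an open arc on which $y$ is strictly monotone.}
\end{equation}

A face $U$ is a component of $x^{-1}(I) \setminus D$ for one of the $m$ intervals $I$. Thus, it contains at most one point of $Q$. If there is no critical point over $I$, then $U$ is the product of $I$ and an open arc, and we are done.

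Otherwise, let $p$ be the unique critical point over $I$, and let $Z$ be the fiber through $p$. It is a finite graph that is smooth and transversal to $D$ away from $p$. Choose a neighborhood $V \subset x^{-1}(I)$ of $Z$ made of a small disc around $p$ and thin bands along the rest of $Z$. The curve $D$ cuts the disc into two half discs, and it cuts the bands crosswise into rectangles. Since $p \notin \Lambda$, the coordinate $y$ is finite at $p$. By (\ref{eq:monotone}), no component of $Z \setminus D$ has both ends at $p$. Hence, each component of $V \setminus D$ is either a rectangle, or a half disc with rectangles attached along one end each. All of these are simply connected.

By compactness, $V$ contains all fibers close to $Z$. The pair $(\tilde F, D)$ is trivial over both components of $I \setminus \{x(p)\}$, so any loop in $U$ can be pushed inside $U$ into $V \setminus D$. Therefore, $U$ is simply connected. It is not compact, since $x$ has no critical point on it. Thus, $U$ is an open disc.
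\end{proof}

The last result of this section allows us to construct fine frames with few planes.

\begin{lem}
\label{lem:general_form}
Let $s \geq 5$. For a dense set of real forms $f$ of degree $s$, condition (1) holds, and $x|_P$ has at most $2s^3$ critical points, with pairwise distinct values.
\end{lem}

\begin{proof}
It is enough to prove this for a general complex form. We may assume that $o \notin S$ and that $\Lambda$ is transversal to $S$, which gives $P \cap \Lambda = \emptyset$. Around any point other than $o$ there is a standard affine chart with coordinates $(u,y,z)$ in which $P$ is given by $f = f_z = 0$. The conditions that the point lies on $P$ and that $df$ and $df_z$ are dependent there have codimension four in the space of $2$-jets. Hence, (1) holds for general $f$.

Outside $\Lambda$ we can take $u$ to be the function $x$. The critical points of $x|_P$ are then given by $f = f_z = f_y f_{zz} = 0$, which has codimension three in the space of $2$-jets. Since $s \geq 5$, the $2$-jets of $f$ at two distinct points are independent. Pairs of points with the same value of $x$ form a variety of dimension five. Thus, for general $f$ no such pair consists of two critical points.

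Finally, $P$ is a smooth complete intersection of type $(s, s-1)$, and $x|_P$ has degree $s(s-1)$. By the Riemann--Hurwitz formula it has at most $s(s-1)(2s-3) \leq 2s^3$ critical points.
\end{proof}

\section{Drawing Links on Frames}
\label{sec:upper}

The aim of this section is to prove Theorem B. Fix a fine frame, and let $M \subset F$ be a multicurve such that each $B_i$ contains exactly two points of $\partial M$. We write $\widehat M$ for the link formed by $M$ and the subarcs of the $B_i$ between these points.

\begin{prop}
\label{prop:drawing}
Let $C(\R)$ be a real algebraic link of degree $d$, and let $\sigma$ be the least degree of a surface containing $C$. Then $C(\R)$ is isotopic to $\widehat M$ for a multicurve $M$ on a fine frame of type $(s,m,n)$, where
\[
s = \sigma + 4, \qquad n \leq d\sigma, \qquad |Q| \leq 6d\sigma, \qquad m \leq 2s^3 + 6d\sigma + 2.
\]
Moreover, $M$ has complexity at most $dm + d\sigma + d^2$.
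\end{prop}

\begin{proof}
The ideal of $C$ is defined over $\R$, so it contains a non-zero real form $f_0$ of degree $\sigma$. By minimality, some partial derivative of $f_0$ does not vanish identically on $C$. We apply a general real projective transformation close to the identity, which does not change the isotopy class. We may then assume that $C \cap \Lambda = \emptyset$ and that $\partial_3 f_0$ does not vanish identically on $C$. Put
\[
f_1 = (x_0^2 + x_1^2 + x_2^2 + x_3^2)^2 f_0.
\]

Let $p_1, \ldots, p_n$ be the real points of $C$ at which $\partial_3 f_0$ vanishes. Let $\mu_i \geq 1$ be the order of $\partial_3 f_0|_C$ at $p_i$. Let $e_i$ be the multiplicity of $f_0$ at $p_i$, which is also that of $f_1$. We have $e_i - 1 \leq \mu_i$, and B\'ezout's theorem gives $\sum \mu_i \leq d(\sigma - 1)$. Therefore,
\begin{equation}
\label{eq:bezout}
n \leq d\sigma, \qquad \sum_i e_i \leq 2d\sigma.
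\end{equation}

We start by modifying the link near each $p_i$. Choose general real affine coordinates $(u_1, u_2, u_3)$ centered at $p_i$. Then $f_1$ vanishes at $p_i$ to order exactly $e_i$ along each axis. After changing signs, we can assume that $C$ has a tangent vector at $p_i$ with three positive coordinates. By Rouch\'e's theorem there are an open ball $W_i$ around $p_i$ and an $\varepsilon > 0$ with the following property.
\begin{itemize}
\item[($*$)] If a form $f$ is $\varepsilon$-close to $f_1$ and a real line is $\varepsilon$-close to one of the three axes, then $f$ has at most $e_i$ zeros on the part of the line inside $W_i$.
\end{itemize}

Choose points $q_i^-, q_i^+ \in C(\R)$ very close to $p_i$ and on opposite sides of it. Since $x$ is not constant on $C$, we can arrange that the $2n$ values $x(q_i^{\pm})$ are distinct. The coordinate boxes with opposite corners $q_i^-$ and $q_i^+$ are pairwise disjoint and lie in the balls $W_i$. Each of them meets $C(\R)$ exactly in the arc from $q_i^-$ to $q_i^+$, along which all three coordinates increase. Replace this arc by a path along three edges of the box. Their lines are $\varepsilon/2$-close to the axes. The arc and the path both lie in the box, and both are graphs over the function $u_1 + u_2 + u_3$. Linear interpolation in its level planes shows that the isotopy class of the link is unchanged.

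Let $M_0 \subset C(\R)$ be the part that was not replaced, including the points $q_i^{\pm}$. It is a compact one-manifold on which $f_1 = 0$ and $\partial_3 f_1 \neq 0$. Now choose a form $f$ as in Lemma \ref{lem:general_form} sufficiently close to $f_1$. By the implicit function theorem, each point of $M_0$ can be moved along the line joining it to $o$ to a unique nearby point of $F = \{f = 0\}$. This produces a submanifold $M \subset F$ that is $C^1$-close to $M_0$ and disjoint from $P$. The motion preserves $x$, so $M$ is also disjoint from $\Lambda$. We keep the names $q_i^{\pm}$ for the endpoints of $M$.

Next, we construct the arcs $B_i$ one after the other. Take general real lines through $q_i^-$ and through $q_i^+$ that are close to the first and the last edge of the path. They are skew. Then take a general real line that meets both of them and is close to the middle edge. Let $a_{i1}$ and $a_{i2}$ be the two intersection points. Choose $a_{i0}$ and $a_{i3}$ on the outer lines slightly beyond $q_i^-$ and $q_i^+$. All four points are represented by vectors in the affine chart at $p_i$.

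Each of the three lines is a general member of a two-dimensional family that covers $\P^3$. By generic smoothness it is transversal to $S$. Moreover, it avoids any given curve that does not pass through $q_i^{\pm}$ or contain an outer line, as the case may be. Hence, we can arrange that the lines miss $P$, $\Lambda$, and the lines of other quadruples, and that no $a_{ij}$ lies on $S$. By also avoiding the curves $S \cap x^{-1}(t)$ for the finitely many values $t$ taken at other points of $\partial M$ or at earlier punctures, we ensure that $x$ is injective on $Q$. Here we use that $x$ is injective on any line missing $\Lambda$.

The outer lines are not tangent to $M$, and all the perturbations are small. Therefore, $M \cap B = \partial M$, and $\widehat M$ is isotopic to $C(\R)$. Since $B_i \subset W_i$, property ($*$) and (\ref{eq:bezout}) give $|Q| \leq 3 \sum e_i \leq 6d\sigma$.

It remains to choose the planes. The set $x(Q)$ and the critical values of $x|_{P(\R)}$ make up at most $2s^3 + 6d\sigma$ points of $\P^1(\R)$. Choose a general point in each gap between them, adding further general points if fewer than two were chosen. Let the $H_j$ be the corresponding planes. The resulting frame is generic and fine, and each $H_j$ is transversal to $C$. The motion from $M_0$ to $M$ preserves $x$. Hence, $M$ crosses each $H_j$ transversally in at most $d$ points, and it meets $\Gamma$ nowhere else. Finally, $M$ has at most $n + d^2$ components.
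\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:surface} we may assume $\sigma^2 \leq 6d$. Apply Proposition \ref{prop:drawing} to all the links in question. We have $s^3 \leq 125\sigma^3 = O(d\sigma)$. Together with Theorem \ref{thm:smith}, this shows that $N$, $b_1(F)$, and $|Q|$ are all $O(d\sigma)$. The multicurves have complexity at most $\ell = d^{O(1)}$, and only $d^{O(1)}$ types $(s,m,n)$ occur. By Proposition \ref{prop:chambers} the frames lie in at most $d^{O(d\sigma)}$ chambers.

Fix one of these chambers and one of our frames in it. By Proposition \ref{prop:chambers}, every link belonging to the chamber is isotopic to $\widehat M$ for a multicurve $M$ of complexity at most $\ell$ on this fixed frame. Proposition \ref{prop:discs} allows us to apply Proposition \ref{prop:multicurves}. Thus, up to an isotopy $\phi_t$ of $F$ fixing $Q$, the multicurve $M$ is obtained by adding at most $\ell$ trivial circles to a multicurve $M'$ from a list of length $d^{O(d\sigma)}$.

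The isotopy $\phi_t$ extends to an isotopy of $\P^3(\R)$ fixing $B$. Indeed, choose a tubular neighborhood of $F$ with fiber $[-1,1]$ that meets $B$ exactly in the fibers over $Q$. Lift $\phi_t$ to the double cover of unit normal vectors, and apply $\phi_{t(1-r)}$ at distance $r$ from $F$.

The trivial circles bound discs in $F$ that miss $\widehat{M'}$. Pushing nested discs off $F$ to different heights makes them pairwise disjoint. Hence, $\widehat M$ is isotopic to the split union of $\widehat{M'}$ and a trivial link. Its class is determined by $M'$ and the number of added circles. Each chamber therefore accounts for at most $d^{O(d\sigma)}$ classes, and the theorem follows.
\end{proof}

Curves of large genus lie on surfaces of small degree, which has the following consequence.

\begin{cor}
\label{cor:genus}
Let $d \geq 4$ and $g \geq 2d^{3/2}$. The real algebraic links of degree $d$ whose complex curve has genus at least $g$ form at most $\exp(O(g^{-1} d^3 \log d))$ isotopy classes.
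\end{cor}

\begin{proof}
Let $k = \lfloor d^2/g \rfloor + 1$. Then $k \leq \sqrt d$, so $d > k(k-1)$. Under this condition, Gruson and Peskine \cite{GP78} proved that a smooth irreducible curve of degree $d$ on no surface of degree less than $k$ has genus at most
\[
\frac{d^2}{2k} + \frac{d(k-4)}{2} + 1.
\]
This is less than $d^2/k < g$. Hence, our curves lie on surfaces of degree at most $d^2/g$, and Theorem B applies.
\end{proof}

\section{Knotted Complete Intersections}
\label{sec:lower}

In this section we prove Theorem C. We first construct many knots that have smooth equations with uniform bounds, and then approximate these equations by polynomials. We identify $\R^2$ with $\C$.

\begin{lem}
\label{lem:tiles}
There are constants $a, A > 0$ with the following property. For every integer $\lambda \geq 2$ there are at least $2^{\lambda^3 - 5}$ pairwise non-isotopic knots in $\R^3$, each of which is the zero set of a smooth map $\Psi \colon \R^3 \to \C$ such that
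\begin{enumerate}
\item $\Psi = 1$ outside $[0,\lambda]^3$,
\item all derivatives of $\Psi$ of order at most two are bounded by $A$, and
\item $|\Psi| + \nu(D\Psi) \geq a$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be the odd number in $\{\lambda^3 - 3, \lambda^3 - 2\}$. Let $\beta_1, \beta_2, \beta_3$ be the standard generators of the braid group on four strands. For $r_1 = 3$ and $r_2, \ldots, r_k \in \{2,4\}$, consider the plat closure of
\[
\beta_2^{r_1} \beta_1^{-r_2} \beta_2^{r_3} \cdots \beta_1^{-r_{k-1}} \beta_2^{r_k}.
\]
The braid exchanges the two middle strands, so the closure is a knot. It is the two-bridge knot whose fraction $p/q > 1$ has continued fraction expansion $[r_1, \ldots, r_k]$. By Schubert's classification (see \cite[Chapter 12]{BZ03}), the fractions $p/q$ and $p'/q'$ give isotopic knots if and only if $p = p'$ and $q' \equiv q^{\pm 1} \pmod p$. Different sequences have different fractions. Thus, we obtain at least $2^{k-2} \geq 2^{\lambda^3 - 5}$ classes.

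We write down an equation for this knot in $\C \times [0, k+2]$, using one block $\C \times [0,1]$ for each of the $k$ factors and one for each end. For each of the five possible factors, fix a smooth motion $z_1(t), \ldots, z_4(t)$ that represents it, starts at $(-3,-1,1,3)$, and is constant near $t = 0$ and $t = 1$. On the corresponding block we put
\[
\Theta(z,t) = \overline{(z - z_1(t))}\,(z - z_2(t))\,(z - z_3(t))\,\overline{(z - z_4(t))}.
\]
Near both ends of the block this equals $\Theta_0(z) = (\bar z + 3)(z+1)(z-1)(\bar z - 3)$.

For the end blocks, let $\psi_{\tau}(w) = |w|^2 - \tau + 2i \operatorname{Im} w$. Then $\Theta_0(z) = \psi_1(2+z)\,\psi_1(2-z)$. On the first half of the last block we put $\Theta = \psi_{\tau}(2+z)\,\psi_{\tau}(2-z)$, where $\tau = \tau(t)$ decreases from $1$ to $-1$, is constant near both ends, and has non-zero derivative where it vanishes. The zero set consists of the two caps of the plat. For $\tau = -1$ both factors have positive real part, so their product avoids $(-\infty, 0]$. On the second half of the block we can therefore interpolate linearly to the constant $1$ without creating zeros. The first block is the same one with $t$ reversed. In every block $0$ is a regular value of $\Theta$.

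There is a radius $R$ such that $\operatorname{Re} \Theta > 0$ for $|z| \geq R$ in all blocks. Fix a cutoff function $\chi(z)$ with values in $[0,1]$ that is $1$ for $|z| \leq R$ and $0$ for $|z| \geq R+1$. Then $\Phi = \chi \Theta + 1 - \chi$ has the same zeros as $\Theta$. It is equal to $1$ near the boundary of the cylinder $\{|z| \leq R+2\} \times [0, k+2]$.

Finally, we fold the cylinder into $[0,\lambda]^3$. Order the unit cubes so that consecutive ones share a face. Draw a smooth curve through the centers of these faces and perpendicular to them, which in each cube is either straight or congruent to one fixed planar bend. Using a parallel normal frame that starts with coordinate directions, embed the cylinder as a thin tube around this curve, preserving the orientation and placing the $j$-th block in the $j$-th cube. At every face the frame again consists of coordinate directions. Hence, up to translation, only finitely many embeddings of a block are used, independently of $\lambda$.

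Transport $\Phi$ to the tube and extend it by $1$ to obtain $\Psi$. The cylinder is a ball, so the knot type is unchanged. Up to translation, the restrictions of $\Psi$ to the closed unit cubes belong to a fixed finite set of maps having $0$ as a regular value. Properties (2) and (3) follow by compactness.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Psi$ be as in Lemma \ref{lem:tiles}. Define a map on $\R^4 \setminus \{0\}$ by
\[
G(x_0, x_1, x_2, x_3) = \Psi(\lambda x_1/x_0, \lambda x_2/x_0, \lambda x_3/x_0),
\]
with $G = 1$ where $x_0 = 0$. It is smooth and even. It differs from $1$ only over the unit cube of the chart $x_0 \neq 0$, which does not depend on $\lambda$. Therefore, its second derivatives are $O(\lambda^2)$ on a fixed shell around the unit sphere $S^3$. For the same reason, its restriction to $S^3$ satisfies
\begin{equation}
\label{eq:transversal}
|G| + \lambda^{-1} \nu(DG) \geq a'
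\end{equation}
for an absolute constant $a' > 0$.

Multiply $G$ by a fixed radial cutoff function equal to $1$ near $S^3$, and apply Theorem \ref{thm:jackson} to its real and imaginary parts with $n = N_0\lambda$. We obtain a pair of real polynomials $p$ of degree at most $n$ such that $|G - p| = O(N_0^{-2})$ and $\lambda^{-1}\|DG - Dp\| = O(N_0^{-1})$ on $S^3$. For a sufficiently large even absolute constant $N_0$, this gives
\begin{equation}
\label{eq:close}
|G - p| + \lambda^{-1}\|DG - Dp\| < a'.
\end{equation}
Since $G$ is even, we can replace $p$ by its even part. Multiplying its homogeneous parts by powers of $\sum x_i^2$ does not change it on $S^3$, so we can assume that $p$ is a pair of forms of degree $n$. By Bertini's theorem, after a small real perturbation preserving (\ref{eq:close}), these forms define a smooth curve $C \subset \P^3(\C)$. As a complete intersection it is connected, and hence irreducible.

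By (\ref{eq:transversal}) and (\ref{eq:close}), zero is a regular value of $(1-t)G + tp$ on $S^3$ for all $t \in [0,1]$. These maps descend to $\P^3(\R)$, so $C(\R)$ is isotopic to the zero set of $G$.

It remains to see that different knots from Lemma \ref{lem:tiles} stay different in $\P^3(\R)$. The preimage in $S^3$ of a knot in an affine chart consists of two copies of that knot, because the antipodal map preserves the orientation. An isotopy of $\P^3(\R)$ lifts to $S^3$. Thus, affine knots that are isotopic in $\P^3(\R)$ are isotopic in $S^3$, and hence in $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The upper bound follows from Lemma \ref{lem:surface} and Theorem B. For the lower bound, apply Theorem C with $\lambda = \lfloor \sqrt d / N_0 \rfloor$. The resulting curves have degree $N_0^2\lambda^2 \leq d$, and therefore $K(d) \geq 2^{\lambda^3 - 5}$ as soon as $d \geq 4N_0^2$.
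\end{proof}

\begin{thebibliography}{BBL02}

\bibitem[BBL02]{BBL02} T. Bagby, L. Bos, and N. Levenberg, \emph{Multivariate simultaneous approximation}, Constr. Approx. \textbf{18} (2002), 569--577.

\bibitem[Bj\"o11]{Bjo11} J. Bj\"orklund, \emph{Real algebraic knots of low degree}, J. Knot Theory Ramifications \textbf{20} (2011), 1285--1309.

\bibitem[BZ03]{BZ03} G. Burde and H. Zieschang, \emph{Knots}, second edition, de Gruyter, Berlin, 2003.

\bibitem[DK00]{DK00} A. Degtyarev and V. Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys \textbf{55} (2000), 735--814.

\bibitem[GP86]{GP86} J. E. Goodman and R. Pollack, \emph{Upper bounds for configurations and polytopes in $\R^d$}, Discrete Comput. Geom. \textbf{1} (1986), 219--227.

\bibitem[GP78]{GP78} L. Gruson and C. Peskine, \emph{Genre des courbes de l'espace projectif}, Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

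\bibitem[KO04]{KO04} V. M. Kharlamov and S. Yu. Orevkov, \emph{The number of trees half of whose vertices are leaves and asymptotic enumeration of plane real algebraic curves}, J. Combin. Theory Ser. A \textbf{105} (2004), 127--142.

\bibitem[KR26]{KR26} A. Kolpakov and I. Rivin, \emph{Discriminant varieties for stick knots and links}, arXiv:2608.01277.

\bibitem[KP11]{KP11} P.-V. Koseleff and D. Pecker, \emph{Chebyshev diagrams for two-bridge knots}, Geom. Dedicata \textbf{150} (2011), 405--425.

\bibitem[LS20]{LS20} A. Lerario and M. Stecconi, \emph{What is the degree of a smooth hypersurface?}, arXiv:2010.14553.

\bibitem[Mat12]{Mat12} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. \textbf{49} (2012), 475--506.

\bibitem[MO16]{MO16} G. Mikhalkin and S. Orevkov, \emph{Real algebraic knots and links of small degree}, J. Knot Theory Ramifications \textbf{25} (2016), 1642010.

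\bibitem[Mil64]{Mil64} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem[OK03]{OK03} S. Yu. Orevkov and V. M. Kharlamov, \emph{Asymptotic growth of the number of classes of real plane algebraic curves when the degree increases}, J. Math. Sci. (N.Y.) \textbf{113} (2003), 666--674.

\bibitem[Vir01]{Vir01} O. Viro, \emph{Encomplexing the writhe}, Topology, ergodic theory, real algebraic geometry, Amer. Math. Soc. Transl. Ser. 2, vol. 202, 2001, 241--256.

\bibitem[Wel92]{Wel92} D. J. A. Welsh, \emph{On the number of knots and links}, Sets, graphs and numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai 60, North-Holland, 1992, 713--718.

\end{thebibliography}

\end{document}
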